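# The Range of the Cone-Beam Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the range of the cone-beam transform with sources on a curve. Two projections of one object satisfy an explicit identity on every plane through both sources. We prove that these two-view identities characterize the smooth range on every smooth connected trajectory that satisfies Tuy's condition, and also on the helix. They never suffice if some plane through the interior of the object region misses the trajectory. Finally, we give complete conditions for finitely many sources. In that case the two-view identities suffice exactly when no three sources are collinear.

## Introduction

Computed tomography recovers the density $f$ of an object from X-ray images. A point source at $a\in\mathbb R^3$ records the *cone-beam projection*
$$D_af(\theta)=\int_0^\infty f(a+t\theta)\,dt,\qquad \theta\in\mathbb R^3\setminus\{0\}.$$
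During a scan the source moves along a curve, which in diagnostic scanners is usually a helix. The recorded images are redundant, and the relations among them are called *consistency conditions* or *range conditions*. They are used to calibrate scanners and to detect motion. A basic problem is to find all of them.

For the Radon transform the answer is the Helgason–Ludwig theorem [Hel99]. For cone beams, Finch and Solmon [FS83a] found complete conditions when the sources fill a sphere, and Clackdoyle and Desbat [CD13] did so for a plane. Terzioglu and Yan [TY26] treat weighted versions of the transform. Conditions for lines, circles and other planar trajectories appear in [LSP10, CDLR16, NCD24]. Finite source sets are studied in [HSSW80, FS83b], and their parallel-beam analogue in [Bom84].

Less is known for the trajectories that permit exact reconstruction. These are described by *Tuy's condition*: every plane that meets the object meets the trajectory transversally [Tuy83]. The inversion formulas of Tuy, Smith [Smi85] and Grangeat [Gra91] all compute, from one projection, a quantity attached to each plane through its source; see [CD94]. Two sources in one plane must give the same value. In terms of the Fourier transforms of the projections $g_a=D_af$, this says
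$$\hat g_a(\omega)=\hat g_b(\omega)\qquad\text{whenever }\ \omega\neq0,\ \ \omega\cdot(a-b)=0. \tag{1}$$
The epipolar consistency conditions of [Aic15] and the pairwise conditions used for helical scans in [MLLR23] are consequences of (1). The helix has an exact inversion formula [Kat02]. To our knowledge, however, no set of consistency conditions has been proved sufficient for it, or for general Tuy trajectories, apart from inverting the data and projecting again.

Our main result, Theorem 2.2, is that (1) is sufficient. Thus, if every two projections of a smooth scan come from a common object, then the whole scan comes from one object. No moment conditions and no relations among three or more views are needed.

The proof glues the functions $\hat g_a$ to one function $T$ on the space of planes. We show that $T$ extends holomorphically along every pencil of planes whose axis passes close to the object without meeting it. This produces projections from virtual sources that surround the object, and Tuy's formula then gives $f$. The use of analytic wave front sets for line complexes goes back to Boman and Quinto [BQ93]. Our propagation step is a boundary version of a theorem of Hanges and Treves [HT83]. The passage from one pencil to the next is a form of the classical continuity principle for analytic discs.

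Section 1 collects the analytic tools. In Section 2 we state and prove the range theorem. Section 3 shows that a completeness assumption cannot be dropped, and Section 4 treats finitely many sources.

## 1 Preliminaries

Throughout, $K\subset\mathbb R^3$ is a compact convex set with nonempty interior, and $C_K^\infty$ is the space of smooth complex-valued functions supported in $K$. The *shadow* of $K$ from $a\notin K$ is
$$C_a=\{t(x-a)\mid t\ge0,\ x\in K\}.$$
It is a *pointed cone*, by which we mean a closed convex cone that contains no line. For a pointed cone $C$ we put $C^+=\{y\mid y\cdot\theta>0\text{ for all }\theta\in C\setminus\{0\}\}$. The dot product is extended bilinearly to complex vectors.

Let $\mathcal H_d$ be the space of smooth functions on $\mathbb R^3\setminus\{0\}$ that are positively homogeneous of degree $d$. For $d>-3$ they are tempered distributions. The Fourier transform $\hat g(\omega)=\int g(\theta)e^{i\omega\cdot\theta}d\theta$ is a topological isomorphism $\mathcal H_{-1}\to\mathcal H_{-2}$; see [Hör90, Section 7.1].

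**Lemma 1.1.** *Let $C\subset\mathbb R^3$ be a pointed cone and $g\in\mathcal H_{-1}$.*

1. *If $g$ is supported in $C$, then*
$$\hat g(\omega)=-\int_{S^2}g(\theta)\,(\omega\cdot\theta)^{-2}\,d\theta \tag{2}$$
*defines a holomorphic function of degree $-2$ on $\Lambda(C)=\{\omega\in\mathbb C^3\mid \omega\cdot\theta\ne0\text{ on }C\setminus\{0\}\}$. Its restriction to the tube $\mathbb R^3+iC^+$ extends continuously to the closed tube minus the origin, and equals the Fourier transform at real points. If $g$ depends smoothly on a parameter, the same holds for the derivatives in that parameter.*
2. *Conversely, suppose that $\tau\mapsto\hat g(\omega+\tau y)$ extends to a bounded holomorphic function on the upper half-plane for all $y\in C^+$ and all real $\omega\notin\mathbb Ry$. Then $g$ is supported in $C$.*

*Proof.* On the tube, (2) is the Fourier–Laplace transform in polar coordinates. Use a radial cutoff to write $g=g_1+g_2$, where $g_1$ has compact support and $g_2$ vanishes near $0$. The functions $g_1$ and $\partial_j^3g_2$ are integrable and supported in $C$. Hence $\hat g_1$ and $\omega_j^3\hat g_2$ are continuous on the closed tube, which proves item 1.

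For item 2, let $\varphi$ be a test function supported in $\{y\cdot\theta<0\}$. Then $\hat\varphi(-\omega-\tau y)$ decays rapidly for $\operatorname{Im}\tau\ge0$. By Cauchy's theorem, $\hat g(\omega)\hat\varphi(-\omega)$ has integral zero over almost every line parallel to $y$. So $\langle g,\varphi\rangle=0$. These half-spaces cover the complement of $C$. ∎

Every point of $\Lambda(C)$ is a complex multiple of a point of the tube, because $\omega\cdot C$ is then a pointed cone in $\mathbb C$.

### 1.1 The space of planes

We write $\tilde x=(x,1)\in\mathbb R^4$. A vector $\xi=(\omega,p)\in\mathbb R^4$ with $\omega\ne0$ represents the plane $\{x\mid\xi\cdot\tilde x=0\}$. Put $\Gamma=\{t\tilde x\mid t\ge0,\ x\in K\}$. A plane $\xi$ misses $K$ if and only if $\xi\in\pm\Gamma^+$.

The planes through $a$ form the subspace $\tilde a^\perp=\{(\omega,-\omega\cdot a)\}$. We call it, and also its complexification, the *leaf* of $a$. For $a\notin K$, a real point of the leaf lies in $\Gamma^+$ exactly when $\omega\in C_a^+$. The only line contained in the closed convex cone
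$$\Gamma_a=\Gamma+\mathbb R\tilde a=(C_a\times\{0\})+\mathbb R\tilde a$$
is $\mathbb R\tilde a$.

For $f\in C_K^\infty$ and every $a\in\mathbb R^3$, polar coordinates give Tuy's identity
$$\widehat{D_af}(\omega)=T_f(\omega,-\omega\cdot a),\qquad T_f(\xi):=-\int f(x)\,(\xi\cdot\tilde x+i0)^{-2}\,dx. \tag{3}$$
The function $T_f$ is smooth for $\omega\ne0$. In particular, (1) is necessary.

### 1.2 Holomorphic extension to wedges

For a distribution $u$ near $\xi\in\mathbb R^n$, let $\Sigma_\xi(u)\subset\mathbb R^n\setminus\{0\}$ be the fiber of its analytic wave front set. It is empty exactly when $u$ is analytic at $\xi$. The wave front set is closed, and its elements transform as covectors under real analytic changes of coordinates [Hör90, Sections 8.4 and 8.5].

We call $y\in\mathbb R^n$ *admissible* for $u$ at $\xi$ if $y\cdot x>0$ for all $x\in\Sigma_\xi(u)$. This condition is convex in $y$ and open in $(\xi,y)$. Where $u$ is analytic, every vector is admissible, including $0$.

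A *wedge* at $\xi$ is a set $V+i\{y\in Y\mid |y|<r\}$, where $V$ is a ball around $\xi$ and $Y$ is an open convex cone. We allow $Y=\mathbb R^n$.

**Theorem 1.2** ([Hör90, Theorems 3.1.15, 8.4.8, 8.4.15], [BER99, Section 7.5]).

1. *A holomorphic function on a wedge that is $O(|y|^{-N})$ for some $N$ has a distributional boundary value $u$ on $V$. The function is determined by the restriction of $u$ to any nonempty open set. Moreover, $x\cdot y\ge0$ for all $x\in\Sigma_\xi(u)$ and $y\in Y$.*
2. *Given a compact convex set of admissible vectors for $u$ at $\xi$, there is a wedge at $\xi$ whose cone contains this set and to which $u$ has such an extension. If $u$ is smooth, the wedge can be chosen so that the extension is continuous up to $V$.*

We also need a quantitative form of Hartogs' lemma. Let $\Delta\subset\mathbb C$ be a disc or half-disc and $\Delta_0\subset\Delta$ a closed disc. Let $h$ be the harmonic measure of $\Delta_0$, so that $h=1$ on $\Delta_0$ and $h=0$ on $\partial\Delta$. Put $B=\{z\in\mathbb C\mid |z-i\rho|<\rho\}$.

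**Lemma 1.3.** *Let $G$ be holomorphic on $\Delta\times B$ with $|G|\le1$. Suppose that for $\tau\in\Delta_0$ the function $G(\tau,\cdot)$ extends to $B\cup\{|z|<\delta\}$ with the same bound. Then for every $\tau\in\Delta$ it extends to $B\cup\{|z|<c\,h(\tau)\}$, with bound $1/(c\,h(\tau))$. Here $c>0$ depends only on $\rho$ and $\delta$.*

*Proof.* Choose two points of $\partial B$ close to $0$, one on each side. Send them to $0$ and $\infty$ by a Möbius map and take the logarithm. This gives a coordinate $w$, with $w=0$ at $z=0$, in which $B$ is the strip $0<\operatorname{Im}w<\pi$. For small $\alpha>0$, the strip $-\alpha<\operatorname{Im}w\le0$ corresponds to a lens inside $\{|z|<\delta\}$. The integral
$$A(\tau,\lambda)=\int_{\operatorname{Im}w=t}e^{-w^2}G(\tau,w)e^{-i\lambda w}\,dw$$
is holomorphic in $\tau$, independent of $t$, and at most $Me^{\lambda t}$ in modulus, for an absolute constant $M$.

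For $\lambda\le0$ this gives $|A|\le Me^{\pi\lambda}$. For $\lambda\ge0$ it gives $|A|\le M$ on $\Delta$ and $|A|\le Me^{-\alpha\lambda}$ on $\Delta_0$. The two-constants theorem then yields $|A|\le Me^{-\alpha h(\tau)\lambda}$. So the Fourier inversion integral converges for $-\alpha h(\tau)<\operatorname{Im}w<\pi$, and it is $O(1/h(\tau))$ for $|w|<\alpha h(\tau)/2$. ∎

When $G$ depends holomorphically on further parameters, these extensions are jointly holomorphic by Hartogs' theorem.

## 2 Consistent Scans

A *trajectory* is a smooth immersion $\gamma:S\to\mathbb R^3\setminus K$, where $S$ is a nonempty one-dimensional manifold without boundary. It need not be compact or connected. We distinguish two kinds of planes.

- A plane is *transversal* if it meets $\gamma$ transversally at some point.
- A plane is *osculating* if it is the osculating plane at a point where $\gamma',\gamma'',\gamma'''$ are linearly independent and the tangent line misses $K$.

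**Definition 2.1.** A trajectory is *complete* if every plane that meets $K$ is transversal or osculating. If $S$ is disconnected, we also require:

**(N)** The tangent lines of $\gamma$ have no common point, and at least one of them misses $K$.

Every connected trajectory that satisfies Tuy's condition is complete. We admit osculating planes because the helix needs them: its osculating planes cross its axis and meet the helix nowhere transversally.

A *scan* on $\gamma$ is a family of functions $g_s\in\mathcal H_{-1}$, smooth in $(s,\theta)$, such that $g_s$ is supported in $C_{\gamma(s)}$. It is *pairwise consistent* if $\hat g_s(\omega)=\hat g_t(\omega)$ for all $s,t\in S$ and all real $\omega\neq0$ orthogonal to $\gamma(s)-\gamma(t)$.

**Theorem 2.2.** *Let $g$ be a scan on a complete trajectory. There exists $f\in C_K^\infty$ with $g_s=D_{\gamma(s)}f$ for all $s$ if and only if $g$ is pairwise consistent.*

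**Corollary 2.3.** *Let $\gamma(s)=(R\cos s,R\sin s,Ps)$, where $R,P>0$ and $s$ ranges over an open interval. Suppose that $K$ lies in the interior of the convex hull of $\gamma$. Then the scans of functions in $C_K^\infty$ are exactly the pairwise consistent scans.*

*Remark.* We have $(t+i0)^{-2}=\operatorname{pf}t^{-2}+i\pi\delta'(t)$. So for real data, the imaginary part of (1) is the agreement of Grangeat's function, and the real part is the agreement of Smith's function. We assume both.

### 2.1 Proofs of basic results

*Proof of Corollary 2.3.* The tangent lines of the helix miss the open cylinder, which contains $K$. If a plane $\xi$ meets $K$, then $\xi\cdot\tilde\gamma(s)$ changes sign. Since $\gamma',\gamma'',\gamma'''$ are independent everywhere, it does so at a zero of order one or three. Hence $\gamma$ is complete and Theorem 2.2 applies. ∎

For the rest of this section we fix a complete trajectory $\gamma$ and a pairwise consistent scan $g$. The formula
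$$T(\omega,-\omega\cdot\gamma(s)):=\hat g_s(\omega)$$
defines a single function $T$ on the planes that meet $\gamma$. It is positively homogeneous of degree $-2$, and (2) gives
$$T(-\xi)=T(\xi)\qquad\text{if }\xi\text{ misses }K. \tag{4}$$
Let $\mathcal U\subset\mathbb R^4$ be the set of transversal or osculating planes.

**Lemma 2.4.** *The set $\mathcal U$ is open, and $T$ is smooth on $\mathcal U$.*

*Proof.* At transversal planes both claims follow from the implicit function theorem. Suppose that $\xi_0$ osculates at $s_0$. For $\xi$ near $\xi_0$, the function $\xi\cdot\tilde\gamma$ changes sign near $s_0$, at a zero of order one or three. So $\mathcal U$ is open.

By the Malgrange preparation and division theorems [Hör90, Theorems 7.5.5, 7.5.6], near $(\xi_0,s_0)$ the function $\xi\cdot\tilde\gamma(s)$ is a unit times
$$Q=\sigma^3+\lambda(\xi)\sigma+\mu(\xi),\qquad \sigma=s-s_*(\xi),$$
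and $\hat g_s(\omega)\equiv c_0(\xi)+c_1(\xi)\sigma+c_2(\xi)\sigma^2$ modulo $Q$. All these functions are smooth. Differentiating the factorization in $\xi$ shows that $d\lambda$ and $d\mu$ at $\xi_0$ span the same space as $\tilde\gamma(s_0)$ and $\tilde\gamma'(s_0)$. So $\lambda,\mu$ are part of a coordinate system.

We have $T=c_0+c_1\sigma+c_2\sigma^2$ for every real root $\sigma$ of $Q$. Therefore $c_1=c_2=0$ on the open set where $Q$ has three distinct real roots. It follows that $c_1$ and $c_2$ vanish to infinite order on $\{\lambda=\mu=0\}$.

Off that set $Q$ has a simple real root. By quasi-homogeneity and compactness it can be chosen with $|\partial_\sigma Q|\ge c(|\lambda|+|\mu|^{2/3})$. Its derivatives then grow at most polynomially in $(|\lambda|+|\mu|)^{-1}$. Hence $T-c_0$ and all its derivatives tend to zero along $\{\lambda=\mu=0\}$, and $T$ is smooth. ∎

By compactness, we can fix a bounded open convex set $\Omega\supset K$ such that every plane meeting $\Omega$ lies in $\mathcal U$.

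**Lemma 2.5.** *Condition (N) also holds when $S$ is connected.*

*Proof.* By compactness, some compact connected piece of $\gamma$ meets all planes that meet a neighborhood of $K$. The convex hull of this piece contains $K$ in its interior. It has at least four extreme points, so one of them is not an endpoint of the piece. A supporting plane there contains the tangent line and misses $K$. A connected immersed curve with concurrent tangent lines lies on a line, which is impossible here. ∎

### 2.2 The wave front set of $T$

Let $\beta:(-1,1)\to\mathbb R^3\setminus K$ be a smooth immersion that carries a scan $g_s$ with $\hat g_s(\omega)=T(\omega,-\omega\cdot\beta(s))$. For now $\beta$ is a piece of $\gamma$. Later it will also be a segment of virtual sources.

Translate so that $a=\beta(0)=0$, and put $v=\beta'(0)$. Where $\omega\cdot v\ne0$, we replace the coordinate $p$ by $q=-p/(\omega\cdot v)$. The leaf of $\beta(s)$ becomes
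$$q=\kappa_\omega(s):=\frac{\omega\cdot\beta(s)}{\omega\cdot v}=s+O(s^2).$$
At points with $q=0$, the covector $\tilde a=dp$ equals $-(\omega\cdot v)\,dq$. So $\Gamma_a=C_a\times\mathbb R$ in both coordinate systems.

Choose a pointed cone $C$ that contains $C_a\setminus\{0\}$ in its interior. Choose a bounded connected open set $O\subset\mathbb R^3+iC^+$ whose closure avoids $\{\omega\cdot v=0\}$. The tube minus this hyperplane is connected. So, given finitely many real points off the hyperplane, we can arrange that $O$ contains the part of the tube near each of them. We always assume this for the real points under discussion.

There is $M\ge1$ such that
$$|\kappa_\omega''(s)|\le M,\qquad |\operatorname{Im}\kappa_\omega(s)|\le Ms^2|\operatorname{Im}\omega|\qquad(\omega\in\overline O,\ |s|\le\tfrac12). \tag{5}$$
Take $r>0$ with $Mr\le1/10$ and $C_{\beta(s)}\subset C$ for $|s|\le r$. Then $\kappa_\omega([-r,r])$ is a graph of slope at most $1/9$ over a real interval. With a cutoff $\chi\in C_c^\infty(-r,r)$ equal to $1$ on $[-r/2,r/2]$, define
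$$G(\omega,q)=\frac1{2\pi i}\int\frac{\chi(s)\,\hat g_s(\omega)\,\kappa_\omega'(s)}{\kappa_\omega(s)-q}\,ds .$$
For $|\operatorname{Re}q|<r/4$, let $G_+$ and $G_-$ be the restrictions of $G$ to the regions above and below the graph. They are holomorphic. They are also bounded, because integration by parts replaces the kernel by $\log(\kappa_\omega(s)-q)$.

By (5), $G_\pm$ is defined on wedges with cone
$$\operatorname{Im}\omega\in C^+,\qquad\pm\operatorname{Im}q>Mr^2|\operatorname{Im}\omega|. \tag{6}$$
Let $u_\pm$ be the boundary values. The Plemelj formula gives $T=u_+-u_-$.

**Lemma 2.6.** *Let $\xi=(\omega,0)$ be real with $\omega\cdot v\ne0$. Then $\Sigma_\xi(T)\subset\Gamma_a$ and $\Sigma_\xi(u_\pm)\subset C\times\{\pm\lambda\ge0\}$. Moreover, $\pm dq\in\Sigma_\xi(T)$ if and only if $\pm dq\in\Sigma_\xi(u_\pm)$.*

*Proof.* By Theorem 1.2 and (6), every $(\theta,\lambda)\in\Sigma_\xi(u_\pm)$ satisfies $\pm\lambda\ge0$ and
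$$\theta\cdot y+Mr^2|\lambda||y|\ge0\qquad\text{for all }y\in C^+.$$
The last inequality therefore holds on $\Sigma_\xi(T)$, which does not depend on $r$ or $C$. Letting $r\to0$ and then shrinking $C$ gives the first claim.

Now keep $r$ and $C$ fixed. A covector with $\pm\lambda>0$ does not lie in $\Sigma_\xi(u_\mp)$. So it lies in $\Sigma_\xi(u_\pm)$ if and only if it lies in $\Sigma_\xi(T)$. For $\lambda=0$ the inequality gives $\theta\in C$. The other claims follow. ∎

The cone $\Gamma_a$ contains a line, so Lemma 2.6 does not yet provide admissible vectors. We remove this line with the help of a second source.

**Proposition 2.7.** *Let $a=\gamma(s_0)$ and $v=\gamma'(s_0)$.*

1. *If $\xi=(\omega,-\omega\cdot a)$ is real and $\omega\cdot v\ne0$, then $\Sigma_\xi(T)\subset\Gamma_a\setminus\mathbb R\tilde a$. Hence every vector of $\Gamma^+\cap\tilde a^\perp$ is admissible at $\xi$.*
2. *If $\omega\in\Lambda(C_a)$ and $\omega\cdot v\ne0$, there is a unique holomorphic germ at $(\omega,-\omega\cdot a)\in\mathbb C^4$ that restricts to $\hat g_s$ on the leaf of $\gamma(s)$ for all $s$ near $s_0$.*

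*Proof.* We use the notation above, with $\beta$ a piece of $\gamma$ centered at $s_0$.

*Step 1: one good real point.* By (N), there is an interval of parameters $t$ whose tangent lines avoid $a$. On it, the line through $a$ and $\gamma(t)$ is not constant. So for some $b=\gamma(t)$, the vector $b-a$ is parallel to neither $v$ nor $\gamma'(t)$. Choose a plane $\xi_1=(\omega_1,0)$ through $a$ and $b$ that is transversal to $\gamma$ at both.

Lemma 2.6 at $b$ gives $\Sigma_{\pm\xi_1}(T)\subset\Gamma_b$. One of the covectors $\pm\tilde a$ lies outside $\Gamma_b$. This covector is a positive multiple of $dq$ at one of the points $\pm\xi_1$, and a negative multiple at the other. After possibly replacing $\xi_1$ by $-\xi_1$, we have
$$dq\notin\Sigma_{\xi_1}(T),\qquad -dq\notin\Sigma_{-\xi_1}(T).$$

*Step 2: one good complex point.* We say that $G_+$ *continues* at $\omega\in O$ if it agrees above the graph with a function holomorphic near $(\omega,0)$.

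Fix a unit vector $y\in C^+$. By Step 1 and Lemma 2.6, the vectors $(y,t)$ with $0\le t\le1$ are admissible for $u_+$ at $\xi_1$. Theorem 1.2 extends $u_+$ to a wedge whose cone contains them. This wedge meets (6), and on the intersection the extension equals $G_+$.

Fix a small $\varepsilon>0$. For $\omega$ near $\omega_1+i\varepsilon y$, the extension is defined on a rectangle $|\operatorname{Re}q|<\delta$, $-\delta<\operatorname{Im}q<\varepsilon$. It equals $G_+$ near the top of the rectangle, and hence on the whole part above the graph. So $G_+$ continues at $\omega_1+i\varepsilon y$.

*Step 3: propagation along the leaf.* For $|s|\le r/8$, consider the variable
$$z=\frac{q-\kappa_\omega(s)}{\kappa_\omega'(s)}.$$
In this variable the graph passes through $0$ with velocity $1$, and its second derivative is bounded by $2M$. Hence a disc $B=\{|z-i\rho|<\rho\}$, with $\rho$ independent of $\omega$ and $s$, lies in the region above the graph.

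Take $s=0$. If $G_+$ continues at the center of a ball in $O$, then Lemma 1.3, applied on the complex lines through the center, shows that it continues on the whole ball. Since $O$ is connected, $G_+$ continues everywhere on $O$.

*Step 4: return to the real points.* Let $\xi=(\omega_0,0)$ be as in item 1. Choose a half-disc $\Delta=\{|\tau|<2\varepsilon_0,\ \operatorname{Im}\tau>0\}$ such that $\omega'+\tau y'\in O$ for all $\tau\in\Delta$ and all real $(\omega',y')$ near $(\omega_0,y)$.

By Step 3, $G_+$ continues at $\omega_0+i\varepsilon_0y$. So Lemma 1.3 applies to $G_+$ in the variables $(\tau,z)$, with a small disc $\Delta_0$ around $i\varepsilon_0$. It applies uniformly for $(\omega',y',s)$ near $(\omega_0,y,0)$. Hopf's lemma bounds $h(i\varepsilon)$ below by a constant times $\varepsilon$. Thus, for $\omega=\omega'+i\varepsilon y'$, the function $G_+(\omega,\cdot)$ extends to a disc of radius $c\varepsilon$ around $\kappa_\omega(s)$, with bound $O(1/\varepsilon)$.

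On each disc the extension equals $G_+$ on the part above the graph. After halving the radii, the extensions agree on overlaps. Indeed, if two halved discs meet, then the center of each lies in the other original disc, so the original discs share an open set above the graph.

By (5), for small $|\operatorname{Re}q|$ these discs and the region above the graph cover $\operatorname{Im}q>-c'\varepsilon$, for some $c'>0$. So $u_+$ is a boundary value from a wedge whose cone contains $(y,-c'/2)$. Therefore $dq\notin\Sigma_\xi(u_+)$, and Lemma 2.6 gives $dq\notin\Sigma_\xi(T)$.

Steps 2–4 apply in the same way to $G_-$, starting from $-\xi_1$. This proves item 1.

For item 2, homogeneity lets us assume that $\omega\in\mathbb R^3+iC_a^+$. Choose $C$ and $O$ with $\omega\in O$. Both $G_+$ and $G_-$ continue at $\omega$, and by the Plemelj formula the difference of the continuations is the required germ. It is unique because the leaves sweep out a real hypersurface. ∎

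We call $\xi\in\mathcal U$ *regular* if some vector is admissible for $T$ at both $\xi$ and $-\xi$. Regular planes form an open set, and transversal planes are regular by Proposition 2.7.

If a regular plane $\xi$ misses $K$, then $T$ is analytic at $\pm\xi$. Indeed, (4) gives $\Sigma_{-\xi}(T)=-\Sigma_\xi(T)$, and a common admissible vector forces both sets to be empty.

### 2.3 Pencils of planes

A *frame* is a linearly independent pair $F=(\eta,\xi)$ in $\mathbb R^4$ with $\eta\in\Gamma^+$. It parametrizes the pencil
$$Z_F(\alpha)=\eta\cos\alpha+\xi\sin\alpha,\qquad0\le\alpha\le\pi.$$
It is a frame *at $x$* if $\eta,\xi\in\tilde x^\perp$. It is *regular* if every $Z_F(\alpha)$ is regular. An *initial frame* is a regular frame at a source $\gamma(s_0)$ such that the plane $\eta$ contains the tangent line at $s_0$ and the plane $\xi$ does not.

We want to establish the moment identities
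$$\int_0^\pi T(Z_F(\alpha))\,e^{-2ik\alpha}\,d\alpha=0,\qquad k=0,1,2,\dots \tag{7}$$
To see their meaning, put $\tau=\cot\alpha$ and $z=e^{-2i\alpha}=(\tau-i)/(\tau+i)$. Then
$$(\tau+i)^2\,T(\xi+\tau\eta)=e^{2i\alpha}\,T(Z_F(\alpha)).$$
By (4), this is a continuous function of $z$ on the unit circle, and (7) says that its negative Fourier coefficients vanish. So (7) implies that $\tau\mapsto T(\xi+\tau\eta)$ has a bounded holomorphic extension to the upper half-plane.

Suppose that all planes through $x$ lie in $\mathcal U$. We then define $g^x\in\mathcal H_{-1}$ by
$$\widehat{g^x}(\omega)=T(\omega,-\omega\cdot x).$$
It depends smoothly on $x$. If in addition $x\notin K$ and all frames at $x$ satisfy (7), we call $x$ a *virtual source*. By Lemma 1.1, $g^x$ is then supported in $C_x$.

**Proposition 2.8.** *A frame that is joined to an initial frame by a path of regular frames satisfies (7).*

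*Proof.* For a polynomial map $\psi:\mathbb C\to\mathbb C^4$, put $Z_\psi(\alpha)=e^{i\alpha}\psi(e^{-2i\alpha})$. Then $Z_F=Z_{\psi_F}$ for
$$\psi_F(z)=\frac{1+z}{2}\,\eta+\frac{1-z}{2i}\,\xi .$$

*Step 1: pushing the pencils off the real space.* Call a polynomial $\varphi$ a *push* for $F$ if $\operatorname{Im}Z_\varphi(\alpha)$ is admissible at $Z_F(\alpha)$ for all $\alpha\in[0,\pi]$. This condition is convex in $\varphi$ and open in $F$.

Every regular frame has a push. By a partition of unity there is a continuous admissible field $y(\alpha)$. Since $T$ is analytic at $\pm\eta$, we can take it to vanish near $0$ and $\pi$. Extend it by $y(\alpha+\pi)=-y(\alpha)$. It is then a uniform limit of finite sums $\sum_{k\ge0}\operatorname{Im}(c_ke^{-i(2k+1)\alpha})$ with $c_k\in\mathbb C^4$. Such a sum equals $\operatorname{Im}Z_\varphi$ for $\varphi=\sum c_kz^{k+1}$, and a close enough approximation is a push.

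Let $F_t$, $0\le t\le1$, be the given path, with $F_0=(\eta,\xi)$ initial at $a=\gamma(s_0)$. For $0<\alpha<\pi$ the plane $Z_{F_0}(\alpha)$ is transversal at $a$. So the constant polynomial $\eta$ is a push for $F_0$, by Proposition 2.7. A partition of unity in $t$ gives pushes $\varphi_t$ for $F_t$ that are continuous in $t$, have degree at most some $N\geq1$, and satisfy $\varphi_0=\eta$. For small $\varepsilon>0$ put
$$\psi_t=\psi_{F_t}+\varepsilon\varphi_t .$$

*Step 2: analytic continuation of the moments.* The square of parameters $(t,\alpha)$ is compact. So Theorem 1.2 gives finitely many wedge extensions of $T$ that cover all points $Z_{\psi_t}(\alpha)$, for all small $\varepsilon$. Two of them agree where both are defined, by uniqueness of boundary values. The integrals
$$m_k(\psi)=\int_0^\pi T(Z_\psi(\alpha))\,e^{-2ik\alpha}\,d\alpha$$
are therefore holomorphic on a connected neighborhood of the path $\psi_t$, in the space of polynomials of degree at most $N$.

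We show below that $m_k$ vanishes near $\psi_0$. Then $m_k(\psi_1)=0$ by the identity theorem. The wedge extensions are continuous up to the real space, so letting $\varepsilon\to0$ gives (7) for $F_1$.

*Step 3: the initial disc.* The map $\psi_0$ embeds the closed unit disc in the complex leaf of $a$. For $z=(\tau-i)/(\tau+i)$ with $\operatorname{Im}\tau\ge0$,
$$\psi_0(z)=\frac{\xi+((1+\varepsilon)\tau+i\varepsilon)\,\eta}{\tau+i}.$$
The $\omega$-component of this point lies in $\Lambda(C_a)$ and is not orthogonal to $\gamma'(s_0)$. So item 2 of Proposition 2.7 provides a germ there.

At the remaining point $\psi_0(1)=(1+\varepsilon)\eta$, the function $T$ is analytic. Its holomorphic extension restricts to $\hat g_s$ on nearby leaves, because it does so at their real points. By uniqueness, all these germs form one holomorphic function $T^*$ near the closed disc.

The extensions used in Step 2 at the points $Z_{\psi_0}(\alpha)$ also restrict to $\hat g_s$ on the leaves with $s$ near $s_0$. For $\alpha$ near $0$ or $\pi$, this follows from analyticity as above. For the other $\alpha$, we can take the cone of the wedge inside $\Gamma^+$. The restriction to a leaf is then a wedge extension of $\hat g_s$ inside its tube, and so it equals (2).

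By uniqueness and the homogeneity of (2), the extension at $Z_{\psi_0}(\alpha)$ is therefore $\zeta\mapsto e^{-2i\alpha}T^*(e^{-i\alpha}\zeta)$. For $\psi$ near $\psi_0$, Cauchy's theorem now gives
$$m_k(\psi)=\int_0^\pi T^*(\psi(z))\,z^{k+1}\,d\alpha=0,\qquad z=e^{-2i\alpha}.$$
This completes the proof. ∎

**Lemma 2.9.** *Suppose that the tangent line $L$ at a source $a$ misses $K$. Then infinitely many transversal planes contain $L$, miss $K$ and meet $\Omega$. If $\eta\in\Gamma^+$ is such a plane, and $\xi$ is a plane through $a$ that does not contain $L$, then $(\eta,\xi)$ and $(\eta,-\xi)$ are initial frames.*

*Proof.* The planes through $L$ just beyond a supporting plane of $K$ miss $K$ and meet $\Omega$. They form an interval contained in $\mathcal U$. We show that only countably many of them osculate.

Let $\nu(s)$ be a smooth local choice of osculating planes. The product $\nu^{(i)}\cdot\tilde\gamma^{(j)}$ vanishes for $i+j\le2$ and is nonzero for $i+j=3$. Hence $\nu,\nu',\nu''$ are independent. So the parameters $s$ for which $\nu(s)$ lies in a given two-dimensional subspace are isolated.

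For the last claim, every plane of the pencil other than $\eta$ is transversal at $a$. ∎

**Lemma 2.10.** *Every osculating plane is regular.*

*Proof.* Let $\Pi$ osculate at $a=\gamma(0)$. In suitable affine coordinates, $\gamma(s)=(s,s^2,s^3)+O(s^4)$ and $\Pi=\{x_3=0\}$. Put $x_\delta=(0,\delta,0)\in\Pi$.

Substitute $s=\sqrt\delta\,\sigma$ and divide the three coordinates by $\delta^{1/2},\delta,\delta^{3/2}$. Then $x_\delta$ becomes $(0,1,0)$, and the arc $|\sigma|\le2$ converges smoothly to $(\sigma,\sigma^2,\sigma^3)$ as $\delta\to0$. The point $(0,1,0)$ is the mean of this cubic over $[-\sqrt3,\sqrt3]$, so it is interior to the convex hull of the arc. It lies on the osculating plane at $\sigma$ exactly when $\sigma^3+3\sigma=0$. This equation has one real root, which is simple.

Both properties are stable under perturbation. So, for small $\delta$ and for $x$ in a small ball $X$ around $x_\delta$, every plane through $x$ is transversal, with the possible exception of one osculating plane $\nu_x$. This plane is close to $\Pi$.

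Consider the frames $(\eta,\xi)$ at $x$ with $\det(\eta,\xi,\nu_x)\ne0$, where the determinant is taken in $\tilde x^\perp$. They are regular, and they are dense among the frames at $x$. They form two connected sets, one for each sign. Indeed, $\eta$ ranges over an open convex subset of $\mathbb R^3$ with a line removed, and $\xi$ then ranges over a half-space.

By Lemma 2.9 there are initial frames $(\eta,\pm\xi)$ at $a$ with $\eta\neq\Pi$ as planes. Their pencil does not contain $\Pi$. Translate them from $a$ to $x$. For small $\delta$ they stay regular on the way, and they arrive with nonzero determinants of opposite signs. By Proposition 2.8 and continuity, all frames at $x$ satisfy (7).

Thus $X$ consists of virtual sources. Apply Lemma 2.6 to short segments in $X$ that cross $\Pi$ at two distinct points $x,x'$. It gives
$$\Sigma_{\pm\Pi}(T)\subset\Gamma_x\cap\Gamma_{x'}.$$
This cone is pointed, so $\Pi$ is regular. ∎

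### 2.4 Proof of the main result

*Proof of Theorem 2.2.* Necessity follows from (3). Suppose that $g$ is pairwise consistent.

By Proposition 2.7 and Lemma 2.10, every plane that meets $\Omega$ is regular. The pairs $(x,F)$, where $x\in\Omega\setminus K$ and $F$ is a frame at $x$, form a connected manifold. Indeed, $\Omega\setminus K$ is connected, and so is the set of frames at each $x$.

This manifold contains an initial frame. By (N), some tangent line $L$, at a source $a$, misses $K$. Take $\eta$ as in Lemma 2.9, a point $x\in\Omega\setminus L$ on the plane $\eta$, and a second plane $\xi$ through $a$ and $x$. By Proposition 2.8, every point of $\Omega\setminus K$ is therefore a virtual source.

We now define $f$ by Tuy's formula. The function $g^x(\theta)$ is smooth for all $x\in\Omega$ and $\theta\neq0$. Away from $\omega=0$, the Fourier transform of $\theta\cdot\nabla_xg^x(\theta)$ is
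$$i\sum_{j=1}^3\partial_{\omega_j}\big[\omega_j\,(\partial_pT)(\omega,-\omega\cdot x)\big].$$
This vanishes by Euler's identity, since $(\partial_pT)(\omega,-\omega\cdot x)$ has degree $-3$. So $\theta\cdot\nabla_xg^x$ is a polynomial in $\theta$ that is homogeneous of degree $0$. In other words,
$$\theta\cdot\nabla_xg^x(\theta)=-f(x) \tag{8}$$
for a smooth function $f$ on $\Omega$.

If $x\in\Omega\setminus K$, choose $\theta\notin C_x$. Then $g^{x'}(\theta)=0$ for all $x'$ near $x$, and so $f(x)=0$. Extending by zero, we get $f\in C_K^\infty$.

For $x\in\Omega$ and $\theta\ne0$, choose a point $x'=x+t\theta\in\Omega\setminus K$, with $t\geq 0$, beyond which the ray does not meet $K$. Then $g^{x'}(\theta)=0$, and integrating (8) gives $g^x=D_xf$. By (3), $T=T_f$ on all planes that meet $\Omega$.

Finally, fix $s$. The Fourier transforms of $g_s$ and $D_{\gamma(s)}f$ agree on the nonempty open set of $\omega$ whose plane through $\gamma(s)$ meets $\Omega$. Both are boundary values from the same tube, so they agree everywhere. ∎

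## 3 Incomplete Trajectories

Pairwise consistency stops being sufficient as soon as one plane through the interior of $K$ contains no source.

**Theorem 3.1.** *Suppose that a plane $\Pi$ meets the interior of $K$ and misses the trajectory $\gamma$. Then some pairwise consistent scan on $\gamma$ does not come from any $f\in C_K^\infty$.*

This applies to every planar trajectory, including the circle. For a helix, it shows that the conclusion of Corollary 2.3 fails unless the convex hull of $\gamma$ contains the interior of $K$.

*Proof.* By [Hör90, Theorem 8.1.4], there is a distribution $f_0$, supported in the interior of $K$, whose $C^\infty$ wave front set is a single ray conormal to $\Pi$. The function
$$T_0(\xi)=-\langle f_0,(\xi\cdot\tilde x)^{-2}\rangle$$
is holomorphic on $\mathbb R^4+i\Gamma^+$. For $\omega\neq0$, the kernel $(\xi\cdot\tilde x+i0)^{-2}$ is conormal to $\{\xi\cdot\tilde x=0\}$. So the boundary value of $T_0$ is smooth at every plane other than $\Pi$ [Hör90, Theorem 8.2.13].

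Define $g_s$ by $\hat g_s(\omega)=T_0(\omega,-\omega\cdot\gamma(s))$. This family is smooth and pairwise consistent. For a frame $(\eta,\xi)$ at $\gamma(s)$, the function $T_0(\xi+\tau\eta)$ is holomorphic for $\operatorname{Im}\tau>0$. It is continuous up to the real axis by Theorem 1.2, and it is $O(|\tau|^{-2})$. So $g$ is a scan by Lemma 1.1.

Suppose that $g$ comes from $f\in C_K^\infty$. Then $T_0-T_f$ vanishes on the part of each complex leaf that lies in the tube. These leaves sweep out a real hypersurface, so $T_0=T_f$. Expanding in powers of $1/p$ shows that all moments of $f_0-f$ vanish. Hence $f_0=f$ is smooth, a contradiction. ∎

## 4 Finitely Many Sources

For finitely many sources, conditions beyond (1) arise from collinear sources and from nothing else. The result below concerns smooth functions. For the functional-analytic theory of finite source sets, see [HSSW80, FS83b].

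**Theorem 4.1.** *Let $a_1,\dots,a_m\notin K$ be distinct, and let $g_j\in\mathcal H_{-1}$ be supported in $C_{a_j}$. There exists $f\in C_K^\infty$ with $D_{a_j}f=g_j$ for all $j$ if and only if the following holds. For every set of $k+1\ge2$ collinear sources $a_j=a+t_jv$, $j\in I$, the function*
$$\sum_{j\in I}\frac{\hat g_j(\omega)}{\prod_{i\in I\setminus\{j\}}(t_j-t_i)} \tag{9}$$
*is $(\omega\cdot v)^k$ times a smooth function on $\mathbb R^3\setminus\{0\}$.*

*The conditions with $k=1$, which are (1), describe the range if and only if no three sources are collinear.*

The case $m=2$ says that (1) is exactly the condition for two projections to come from one object. So Theorem 2.2 is a Helly-type statement.

**Corollary 4.2.** *If every two projections of a scan on a complete trajectory come from a common function in $C_K^\infty$, then all of them do.*

For the proof of Theorem 4.1 we pass to homogeneous coordinates. There we can use the classical construction of invisible objects by differentiating in the viewing directions. For a homogeneous function $H$ that is smooth on $\mathbb R^4\setminus\{0\}$ and supported in $\Gamma$, put
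$$P_aH(\theta)=\int_{\mathbb R}H\big((\theta,0)+t\tilde a\big)\,dt .$$
For $a\notin K$ the integrand has compact support. If $H$ has degree $-2$ and $f=H(\cdot,1)$, then $P_aH=D_af$. Moreover,
$$P_a\,\partial_{\tilde b}H=\partial_{b-a}P_aH. \tag{10}$$

**Lemma 4.3.** *Every $h\in\mathcal H_d$ supported in $C_a$ equals $P_aH$ for some such $H$ of degree $d-1$.*

*Proof.* Assume that $a=0$ and $K\subset\{x_3>0\}$, and restrict to $\theta_3=1$. There $\Gamma$ becomes a convex body $\tilde K\subset\mathbb R^2\times\mathbb R$, and $h$ is supported in its projection $K'\subset\mathbb R^2$.

By convexity, over a point of $K'$ at distance $\delta$ from $\partial K'$ lies the center of a ball of radius $c\delta$ in $\tilde K$. Take a Whitney partition of unity $(\varphi_j)$ of the interior of $K'$, whose supports have diameter a small fixed multiple of their distance $\delta_j$ to $\partial K'$. Choose bump functions $\psi_j(t)$ of integral one and width comparable to $\delta_j$, such that $\varphi_j\psi_j$ is supported in $\tilde K$.

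Put $H=\sum_jh\varphi_j\psi_j$. The derivatives of $\varphi_j\psi_j$ grow polynomially in $1/\delta_j$, while $h$ vanishes to infinite order on $\partial K'$. So $H$ is smooth, and its integral in $t$ is $h$. ∎

**Lemma 4.4.** *Let $g\in\mathcal H_d$, with $d\ge-1$, be supported in a pointed cone $C$, and let $v\neq0$. If $\hat g$ vanishes on $v^\perp\setminus\{0\}$, then $g=\partial_vh$ for some $h\in\mathcal H_{d+1}$ supported in $C$.*

*Proof.* The function $\hat g/(-i\,v\cdot\omega)$ is smooth and homogeneous away from $0$. Extend it to a tempered distribution. Its inverse Fourier transform $h_0$ is smooth away from $0$, and $\partial_vh_0-g$ is a polynomial. After subtracting a polynomial from $h_0$, we have $\partial_vh_0=g$.

Since $C$ is pointed, we may assume that $-v\notin C$. Put
$$h(\theta)=\int_0^\infty g(\theta-tv)\,dt.$$
Then $\partial_vh=g$, and $h$ is smooth off the ray $\mathbb R_{\ge0}v$. The singular support of $h-h_0$ lies in this ray and is invariant under translation along $v$. So it is empty, and $h\in\mathcal H_{d+1}$. The support of $h$ lies in $C+\mathbb R_{\ge0}v$, which finishes the proof if $v\in C$.

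If $v\notin C$, the same argument applies to $h_-(\theta)=-\int_0^\infty g(\theta+tv)\,dt$. Then $h-h_-$ is homogeneous and smooth on all of $\mathbb R^3$, so it is a polynomial. It vanishes outside $C+\mathbb Rv$, which lies in a half-space, so it is zero. Thus $h$ is supported in $(C+\mathbb R_{\ge0}v)\cap(C-\mathbb R_{\ge0}v)=C$. ∎

*Proof of Theorem 4.1.* If $g_j=D_{a_j}f$, then by (3) the sum (9) is the $k$-th divided difference of $t\mapsto T_f(\omega,-\omega\cdot a-t\,\omega\cdot v)$. This is $(-\omega\cdot v)^k$ times an integral of $\partial_p^kT_f$ over a simplex. So the conditions are necessary.

We prove sufficiency by induction on $m$. The case $m=1$ is Lemma 4.3. For $m>1$, subtract the projections of a solution for the first $m-1$ sources. We may then assume that $g_1=\dots=g_{m-1}=0$.

If a line through $a_m$ with direction $v$ contains $k$ other sources, then (9) shows that $\hat g_m$ vanishes to order $k$ on $v^\perp\setminus\{0\}$. Division by one linear form preserves the order of vanishing on the other planes, by continuity. So repeated use of Lemma 4.4 gives
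$$g_m=\prod_{j<m}\partial_{a_j-a_m}h,$$
with $h\in\mathcal H_{m-2}$ supported in $C_{a_m}$. Write $h=P_{a_m}H$ by Lemma 4.3. The function $\prod_{j<m}\partial_{\tilde a_j}H$ has degree $-2$ and is supported in $\Gamma$. By (10), its projection from $a_m$ is $g_m$, and its projections from the other sources vanish.

It remains to show that (1) does not suffice when $a_m$ and two other sources lie on a line, with direction $v_1$. Let $v_1,\dots,v_l$ be the directions of the distinct lines that join $a_m$ to the other sources. Choose a nonzero $h\ge0$ in $\mathcal H_{l-1}$, supported in a pointed cone $C\subset C_{a_m}$ with $\pm v_1\notin C$. Put $g_m=\partial_{v_1}\cdots\partial_{v_l}h$ and $g_j=0$ for $j<m$. These data satisfy (1).

If they were in the range, then $\hat g_m$ would vanish to second order on $v_1^\perp\setminus\{0\}$, and so $\hat h$ would vanish there. By Lemma 4.4, $h$ would have integral zero over the lines parallel to $v_1$ that avoid the origin. This contradicts the choice of $h$. ∎

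## 5 Conclusions

On a complete trajectory, and in particular on the helix, the two-view identities (1) account for all redundancy in smooth, untruncated cone-beam data. Every other consistency condition for such scans follows from them and from the support condition. For finitely many sources the same holds exactly when no three are collinear.

Our proof uses both the real and the imaginary part of (1). We do not know whether the imaginary part alone, which is Grangeat's condition, suffices on a complete trajectory. We also leave open the range for truncated projections and the corresponding statements in Sobolev spaces.
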